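\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Po}{\mathrm{Po}}
\title{Packing Directed Hamilton Cycles Online with Many Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The arcs of the complete digraph on $n$ vertices arrive in random order, and each must receive one of $q$ colors on arrival. For fixed $q$, Anastos and Briggs showed how to do this so that w.h.p.\ every color class is Hamiltonian as soon as all in- and out-degrees reach $q$. We prove the same for every $q\le n/\log^3n$. Some upper bound is necessary: no online algorithm succeeds for $q=n-1-j$ with $j\ge1$ fixed. Our theorem also closes the remaining gap in the offline problem of optimally packing Hamilton cycles in $D_{n,p}$.
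\end{abstract}

\section{Introduction}
Order the arcs of the complete digraph on $[n]$ uniformly at random, and let $D_m$ consist of the first $m$ of them. Write $\delta^\pm(D)$ for the least in- or out-degree of $D$, and $\tau_q$ for the first $m$ with $\delta^\pm(D_m)\ge q$. An event holds w.h.p.\ if its probability tends to $1$ as $n\to\infty$.

A digraph $D$ contains at most $\delta^\pm(D)$ arc-disjoint Hamilton cycles. Frieze \cite{F} proved that random digraphs w.h.p.\ attain this bound while it is constant. Ferber, Kronenberg and Long \cite{FKL} attained it asymptotically in $D_{n,p}$ for $p\gg\log^4n/n$, and Ferber and Mond \cite{FM} attained it exactly for $p\ge\log^{15}n/n$. The undirected counterpart is known for all $p$; see \cite{KKO,KS,KO}. Frieze \cite[Section 5.2]{Fb} asks whether the directed bound is attained throughout the process.

In the online problem each arc is colored irrevocably, with no knowledge of later arcs. Briggs, Frieze, Krivelevich, Loh and Sudakov \cite{BFKLS} showed that a fixed number of Hamiltonian color classes can be built online at the hitting time of the undirected process. Anastos and Briggs \cite{AB} proved the directed version, again for fixed $q$. We know of no earlier result of this kind for growing $q$. We prove the following.

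\begin{thm}\label{main}
For every $1\le q\le n/\log^3n$ there is a randomized online $q$-coloring algorithm such that w.h.p.\ $D_{\tau_q}$ has a Hamilton cycle in each color. The failure probability is $O(e^{-q}/\log\log n+n^{-c_0})$, uniformly in $q$, for an absolute constant $c_0>0$.
\end{thm}

When $q\gg\log n$, almost every arc of $D_{\tau_q}$ must lie on one of the cycles. Moreover some vertex, not known in advance, cannot afford even one repeated color. Online edge-coloring with $(1+o(1))\Delta$ colors \cite{BGW,BSVW} is therefore not accurate enough: we need an additive error of $o(\log n+\sqrt{q\log n})$.

We call our algorithm $COL$. It builds in each color a system of paths whose ends all carry a few unexposed random arcs. After the paths are contracted, Theorem \ref{main} reduces to the next lemma. Put $\phi=10^{-5}$.

\begin{lem}\label{ham}
There is a constant $K$ such that the following holds for large $N$. Let $A^+,A^-\subseteq[N]$ have size at least $(1-2\phi)N$, and let $\Phi$ be a digraph on $[N]$ with in- and out-degrees at most $N/\log^{5/4}N$. Let every $v\in[N]$ choose $K$ arcs from $v$ to $A^-$ and $K$ arcs from $A^+$ to $v$, loops allowed, uniformly among all outcomes in which the $2KN$ arcs are distinct and avoid $\Phi$. Then the chosen arcs contain a Hamilton cycle with probability at least $1-N^{-4}$.
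\end{lem}

One might hope that Theorem \ref{main} holds for all $q\le n-1$. It does not.

\begin{thm}\label{neg}
Fix $j\ge1$ and let $q=n-1-j$. For every online $q$-coloring algorithm, w.h.p.\ some color class of $D_{\tau_q}$ is not Hamiltonian.
\end{thm}

The proof is in the appendix. We do not determine what happens between $n/\log^3n$ and $n-O(1)$. Theorem \ref{main} also has an offline consequence.

\begin{cor}
W.h.p.\ $D_m$ contains $\delta^\pm(D_m)$ arc-disjoint Hamilton cycles simultaneously for all $m\le n^{1+c_0/2}$. For every $p=p(n)$, w.h.p.\ $D_{n,p}$ contains $\delta^\pm(D_{n,p})$ arc-disjoint Hamilton cycles.
\end{cor}

Indeed, the first claim follows by summing the failure probabilities over $q\le n^{c_0/2}$. It gives the second for $p<\log^{15}n/n$, and larger $p$ is \cite[Theorem 1.1]{FM}.

Several ingredients come from earlier work. Serving needy vertices first and hiding them by contraction is the approach of \cite{BFKLS,AB}, and double rotations come from \cite{F}. Lemma \ref{ham} is a robust, quantitative form of the theorem of Cooper and Frieze \cite{CF} on $k$-in, $k$-out digraphs, and its proof follows their three-phase plan. Random relabeling is used to control cycle structure in \cite{FM}. Our spontaneous deletions are a continuous-time version of equalizing coin flips \cite{MR}, and the product weights in Stage 1 resemble those of \cite{BSVW}.

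\section{The Coloring Algorithm $COL$}
\subsection{Some notation}
Split each vertex into an \emph{out-port} and an \emph{in-port}, so that the arc $uv$ joins the out-port of $u$ to the in-port of $v$. The letters $x,y,z$ denote ports, and $xy$ is the pair formed by two opposite ports, in either order. We add $n$ dummy loops and give all $n^2$ pairs independent arrival times, uniform in $[0,n]$. The algorithm can simulate the times and the dummies itself. Dummies are never colored.

Let $\deg_t(x)$ count the pairs at $x$ that have arrived by time $t$. Let $H(x)$ be the current set of $y$ for which $xy$ has not arrived; each such pair arrives at rate $1/(n-t)$. Let $\tau$ be the time at which $D_{\tau_q}$ is reached. Put $\ell=\log n$ and $\omega=\min(q,\ell)+\log\log\log n$, and define $d$ and the \emph{slack} $s$ by
\[
n\,\P(\Bin(n,d/n)<q)=\omega,\qquad s=d-q .
\]
The degrees of the out-ports are independent, so
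\begin{equation}\label{tau}
\P(\tau\le d)\le e^{-\omega}.
\end{equation}

For each color $c$ we maintain a set $F_c$ of arcs of color $c$, initially empty, which partitions the vertices into directed paths. Single vertices count as paths. A port is \emph{open} in $c$ if it lies on no arc of $F_c$, and \emph{closed} otherwise. Arcs for which we prescribe no color receive color $1$ and are ignored.

Fix constants $1\gg\eps_0\gg\beta\gg\eta\gg\gamma\gg\eps$, each sufficiently small in terms of the earlier ones and of $K$. The letter $C$ denotes varying constants that depend at most on $\eps_0$, and $C_1$ is a large absolute constant. Asymptotic notation may depend on all the constants. We omit roundings. \textbf{Until Section \ref{few} we assume $q\ge\eps_0\ell$.} Set
\begin{gather*}
R=\gamma s,\quad Q=q-R,\quad b=\eps s,\quad \rho=2b/Q,\quad \theta=\eps^3,\quad L=\eps^{-5},\quad K_1=K+300/\eta,\\
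T_0=Q-2b,\quad T_1=T_0+4\eta s,\quad T_2=T_0+5\eta s,\quad T_3=d-\theta s,\quad T_4=d+C_1s .
\end{gather*}
The colors in $[Q]$ are \emph{main} and the other $R$ are \emph{spare}. We speak of the \emph{sparse case} if $s\le\ell^2$ and of the \emph{dense case} otherwise. A port is \emph{slow} at time $t$ if $\deg_t(x)\le t-\beta s$, and \emph{critical} if $\deg_{T_3}(x)<q+\theta s$. Let $B$ be the set of ports that are slow at $T_0$ in the sparse case, and the set of ports with $\deg_{T_0}(x)\le q-s+2\beta s$ in the dense case. In both cases the ports of $B$ are slow at $T_0$.

\subsection{Algorithm $COL$}
\paragraph{Stage 1: growing the paths ($t\le T_0$).}
Every port has a list $M(x)$, initially $[Q]$. The port is \emph{full} once $|M(x)|=b$, and its list then stops changing. Put
\begin{gather*}
a_x(c)=\frac{Q\,\mathbf 1[c\in M(x)]}{|M(x)|},\qquad Y_{xy}=\frac1Q\sum_c a_x(c)a_y(c),\qquad w_{xy}=\min\{2,1/Y_{xy}\},\\
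m=\max\{b,\,Q-\lceil t\rceil-C_1s\},\qquad \sigma=\sqrt Q/m,\qquad \delta=C_2(\sigma^2+\sigma\ell^{-3/4}),
\end{gather*}
where $C_2$ is large in terms of $\eps$. When $xy$ arrives and neither port is full, it \emph{draws} the color $c$ with probability $(1-\delta)a_x(c)a_y(c)w_{xy}/Q$. These probabilities sum to at most $1$, and with the remaining probability nothing is drawn. A drawn color $c$ is deleted from both lists. The arc is then colored $c$ and added to $F_c$, unless it would close a cycle (a dummy always would).

Draws delete $c\in M(x)$ at rate $(1-\delta)\alpha_x(c)/|M(x)|$, where
\[
\alpha_x(c)=\frac1{n-t}\sum_{y\in H(x),\ y\text{ not full}}a_y(c)w_{xy}.
\]
At each non-full port we also delete $c$ \emph{spontaneously}, at the rate that makes the total exactly $1/|M(x)|$. If this ever requires a negative rate, $COL$ fails, and for the analysis we make all later deletions spontaneous.

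An arc that is not added to a main $F_c$ is \emph{stray}. It is \emph{protected} if neither port is full, or if one port is non-full and slow. A protected arc receives a spare color that is on no earlier protected arc sharing a vertex with it. At time $T_0$, each protected arc with a port in $B$ is added to the $F_c$ of its color.

Finally, let $J(x)$ be the list $M(x)$ at time $T_0$ if $|M(x)|\le3b$, and let $J(x)=\emptyset$ otherwise. Each $c\in J(x)$ is declared \emph{flexible} at $x$ independently with probability $\phi$. A pair $xy$ is \emph{crowded} if $|J(x)\cap J(y)|>\kappa:=20b^2/Q$.

\paragraph{Stage 2: equipping the ends ($T_0<t\le T_1$).}
This stage concerns arcs with no port in $B$. It has four windows of length $\eta s$. In the first window each arc is \emph{claimed} by its out-port, and in the second by its in-port. Each port gives these arcs the spare colors in cyclic order. A port that claims at least $K_1R$ of them is \emph{equipped} for every spare color. Let $U$ be the set of the remaining ports outside $B$.

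In the third and fourth windows, an uncrowded arc $xy$ receives each color of $J(x)\cap J(y)$ with probability $1/\kappa$. It is then claimed by its out-port in the third window and by its in-port in the fourth. For a main color $c$, let $X_c$ be the largest subset of $\{x:c\in J(x)\}$ in which every port has claimed at least $K$ arcs of color $c$ to ports of $X_c$ at which $c$ is not flexible. The ports of $X_c$ are \emph{equipped} for $c$. Claimed arcs are not added to $F_c$.

\paragraph{Stage 3: closing the other ends ($t>T_0$).}
A \emph{request} is a pair $(x,c)$, with $x$ open in $c$, that we intend to close. At time $T_0$ an open pair becomes a request if $x\in B$, or if $c$ is main and $c\notin J(x)$. At time $T_1$ every open pair that is not equipped becomes a request.

A path of $F_c$ is \emph{fresh} if it is unchanged since $T_0$, has never had a request at either end, and has never carried an option (defined below). A \emph{receptor} for $c$ is an open port of a fresh path; for main $c$ we also require that $c$ is flexible there. A \emph{donor} for a main color $c$ is a port $y$ on an arc $zy$ of a fresh path, where $z\notin B$, $z$ is not yet a helper, and $z$ hosts fewer than $1/\rho$ options. An arriving arc $xy$ can be colored $c$ and used for the request $(x,c)$ in three ways.
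\begin{itemize}
\item \emph{Link.} If $y$ is a receptor, add $xy$ to $F_c$.
\item \emph{Shift.} If $y$ is a donor, replace $zy$ by $xy$ in $F_c$. Now $z$ is a \emph{helper}, with the \emph{inherited} request $(z,c)$.
\item \emph{Option.} If $y$ is a donor, record $xy$ as an option, \emph{hosted} by $z$ and carried by the path of $zy$. A later arc $zy'$ to a receptor for $c$ can \emph{exercise} it: we color $zy'$ with $c$, replace $zy$ by $xy$ and $zy'$, and discard the other options of the request.
\end{itemize}
The paths involved in any one operation are distinct, so no cycle is created. The operations are scheduled as follows.
\begin{enumerate}[(R1)]
\item From $T_0$ on, an arc with exactly one port $x$ in $B$ is used to shift the first main request of $x$, if possible. Otherwise it is used to link the first spare request of $x$, if possible.
\item During $(T_1,T_3]$, a port outside $B$ is \emph{busy} if it has a request with fewer than $L$ options. An arc with no port in $B$ is \emph{owned} by its busy port, with a fair coin deciding if both are busy. If the owner $x$ has an inherited request with fewer than $L$ options, it tries to take an option for it.

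Otherwise $x$ works on its own requests; let $h_x$ be their number at $T_1$. On its first $h_x+2R$ such arcs it tries to link. It links its first spare request if it has one, and otherwise a uniformly random main request among those for which the other port is a receptor. On later arcs it tries to take an option for its first request with fewer than $L$ options.
\item During $(T_3,d]$, for an arc with no port in $B$, we pick one of its ports by a fair coin. Among the options hosted there that the arc can exercise, we exercise a uniformly random one.
\end{enumerate}

\section{Structural results}
An event is \emph{likely} if it has probability $1-n^{-\Omega(1)}$. Throughout, we stop the analysis when a property already shown to be likely fails.

A counting process whose compensator is at most $\mu$ reaches $k$ with probability at most $(e\mu/k)^k$. We will see that $s\ge\ell$. Hence each of the following holds with probability $1-O(n^{-10})$.
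\begin{enumerate}[(T1)]
\item A count with compensator $o(s)$ is $o(s)$.
\item Of at most $Cs$ trials, each failing with conditional probability at most $\sqrt\eps$, at most $R/10$ fail.
\end{enumerate}
Let $I(t,k)=t-k+k\log(k/t)$. Chernoff's bound gives $\P(\deg_t(x)\le k)\le e^{-I(t,k)}$ for $k\le t$.

\begin{lem}\label{slack}
We have $q\ell/2\le s^2\le Cq\ell$ and $s\ge(1+1/C)\ell$. In the dense case $s^2=(2+o(1))q\ell$. Moreover
\[
I(T_3,q+\theta s)\ge(1-C\theta)\ell,\qquad I(T_3,q-R/8)\ge(1+\gamma/C)\ell .
\]
\end{lem}
\begin{proof}
We have $s^2/(2d)\le I(d,q)\le s^2/d$, and $I(d,q)\le\ell$ by Chernoff's bound. Thus $s^2\le Cq\ell$ and $d=o(n)$. By Stirling's formula, $\Bin(n,d/n)$ takes each of the $\lceil\sqrt{q/\ell}\rceil$ largest values below $q$ with probability $\Omega(q^{-1/2})e^{-(1+o(1))I(d,q)}$. So $I(d,q)=(1+o(1))\ell$, whence $s^2\ge(1-o(1))\ell(q+s)$. This gives both lower bounds on $s$. In the dense case $s=o(q)$, so $I(d,q)\sim s^2/(2q)$. Finally, in the relevant region both $\partial_tI=1-k/t$ and $-\partial_kI=\log(t/k)$ lie between $\ell/(Cs)$ and $C\ell/s$.
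\end{proof}

In particular $\rho\le C\eps$, $\rho s\ge\eps\ell$, $1/\rho=o(s)$ and $\rho n\ge\eps\sqrt n\,\ell^2$. The expected number of critical ports is at most $n^{C\theta}$.

\begin{lem}\label{deg}
It is likely that all of the following hold.
\begin{enumerate}[(i)]
\item For all $x$ and $t\le T_4$ we have $|\deg_t(x)-t|\le C_1s$. Also $\deg_{T_3}(x)\ge q-R/8$ and $d<\tau\le T_4$.
\item In the dense case, every port has $u+o(s)$ arrivals in every interval of length $u=O(s)$ before $T_4$.
\item At each time $t\le T_0$ only $o(n)$ ports are slow, and $|B|,|U|\le n^{1-\eta/20}/s$.
\item Every $x\notin B$ has at least $(q-\deg_{T_0}(x))^++\beta s$ arrivals in $(T_2,T_3]$. In particular, critical ports lie in $B$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (i) and (ii) follow from Chernoff's bound on a grid of unit spacing, Lemma \ref{slack} and \eqref{tau}.

For (iii), a port is slow during a given unit interval with probability at most $n^{-\beta^2/5}$, and degrees on one side are independent. This bounds the number of slow ports, and it bounds $|B|$ in the sparse case. In the dense case $\P(x\in B)\le\exp(-(1-3\beta)^2s^2/2q)\le n^{-1+7\beta}$, while $s\le\sqrt n$. Since $K_1R\le\eta s/2$, a port lies in $U$ with probability at most $e^{-\eta s/9}$. Markov's inequality finishes (iii).

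For (iv), note that $T_3-T_2\ge(1-6\eta)s$. In the dense case apply (ii). In the sparse case $q-\deg_{T_0}(x)\le2\beta s$ for $x\notin B$. As $s\ge(1+1/C)\ell$, we have $I((1-6\eta)s,3\beta s)\ge(1+1/C)\ell$. So it is likely that every port has $3\beta s$ arrivals in $(T_2,T_3]$.
\end{proof}

\section{The lists}
Whatever the past, a non-full port loses a uniformly random element of its list at rate $1$. Two ports on the same side never do so simultaneously. This gives the key property of Stage 1.
\begin{quote}
(L) On each side the lists evolve independently. Given the deletion times on that side, the lists at any one time are independent uniformly random sets of the given sizes.
\end{quote}
No independence between the two sides is claimed. By Poisson tail bounds, it is likely that all lists have size between $m$ and $O(m)$, that no port is full unless $m=b$, and that at most $n^{1-\eps^2/7}$ ports become full. Note also that $\sigma^2=O(1/\ell)$, so $\delta=o(1)$, and that
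\begin{equation}\label{int}
\int_0^{T_0}\delta\,dt=O\big(Q/b+\sqrt Q\,\ell^{1/4}\big)=o(s).
\end{equation}

\begin{lem}\label{alpha}
It is likely that, throughout Stage 1, $|\alpha_x(c)-1|\le\delta$ for all non-full $x$ and $c\in M(x)$, and $\sum_{y\notin H(x)}a_y(c)=O(n\ell^{-3/2})$ for all $x$ and main $c$. In particular no negative rate is needed.
\end{lem}
\begin{proof}
Sums over $y$ run over the side opposite to $x$. That side has at most $nQ$ deletions, so we may take a union bound over times. Put $\xi=\sqrt{Q\ell/(nm)}$. As $Q\le n/\ell^3$, we have $\xi\le\sigma/\ell$ and $\xi=O(\ell^{-3/2})$. By (L) and Chernoff's bound,
\begin{equation}\label{sum}
\sum_ya_y(c)=(1+O(\xi))n,\qquad\sum_{y\text{ full}}a_y(c)=O(n\sigma^2).
\end{equation}
For the second estimate, full ports exist only when $\sigma^2=\Theta(1/\ell)$, and the sum is then $O(n^{1-\eps^2/7}+\ell Q/b)$.

\emph{The weights.} Fix a set $M\ni c$ of size between $m$ and $O(m)$. Define $Y_y,w_y$ as $Y_{xy},w_{xy}$ with $M$ in place of $M(x)$. Given $|M(y)|$, the intersection $|M\cap M(y)|$ is hypergeometric with mean at least $\sigma^{-2}$, and $Y_y$ is its ratio to its mean. By symmetry among the colors of $M$ and Chebyshev's inequality,
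\[
\E[w_y\mid c\in M(y)]=\E[a_y(c)w_y]=\E[Y_yw_y]=\E\min\{1,2Y_y\}\in[1-4\sigma^2,1].
\]
Given $c\in M(y)$, the intersection is one plus a hypergeometric variable, and its mean changes by at most $1$. Since $|w_y-1|\le\min\{1,2|Y_y-1|\}$, Chernoff's bound shows that $w_y-1$ is then subgaussian with parameter $O(\sigma)$.

Condition on the sizes and on the set of $y$ with $c\in M(y)$. By \eqref{sum} this set has $O(nm/Q)$ elements. The $w_y$ remain independent, and $a_y(c)\le Q/m$. With failure probability $e^{-C'm\ell}$, for any constant $C'$, we get
\begin{align}
\Big|\sum_ya_y(c)(w_y-1)\Big|&=O\big(n\sigma^2+\sigma\sqrt{nQ\ell}\big)=O\big(n\sigma^2+n\sigma/\ell\big),\label{w1}\\
\sum_ya_y(c)(w_y-1)^2&=O\big((Q/m)\sigma^2(nm/Q+m\ell)\big)=O(n\sigma^2).\label{w2}
\end{align}
There are $e^{O(m\ell)}$ sets $M$. So \eqref{w1} and \eqref{w2} hold for all of them, and in particular for $M(x)$.

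\emph{Pairs that have already arrived.} Fix $x$ and $c$, and let
\[
Z_t=\sum_y\frac{n\,\mathbf 1[y\in H(x)]}{n-t}\cdot a_y(c),\qquad Z_0=n .
\]
Both factors in each term are martingales. They jump together only when $xy$ arrives and draws a color. Draws of $c$ at $x$ have rate at most $1/m$ and change $a_y(c)$ by at most $Q/m$. Other draws at $x$ have total rate at most $1$ and change it by $O(Q/m^2)$. So $Z$ has drift $O(Q/m^2)$. Its jumps are $O(Q/m)$, and its predictable quadratic variation grows at rate $O(ZQ/m^2)$. Until $Z$ exceeds $2n$, the accumulated drift is therefore $O(Q/m)$ and the accumulated variation is $O(nQ/m)$.

Freedman's inequality \cite{Fr} bounds the probability of a deviation $u$ by $2\exp(-u^2/(2V+2Ju))$, for a martingale with variation at most $V$ and jumps at most $J$. It gives $Z_t=(1+O(\xi))n$ with probability $1-n^{-10}$. Together with \eqref{sum}, this proves the second assertion.

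By Cauchy--Schwarz and \eqref{w2}, it follows that $\sum_{y\notin H(x)}a_y(c)|w_{xy}-1|=O(n\sigma\ell^{-3/4})$. Combining this with \eqref{sum} and \eqref{w1} yields $\alpha_x(c)=Z_t/n+O(\sigma^2+\sigma\ell^{-3/4})$, as required.
\end{proof}

Call a deletion \emph{idle} if it adds no arc to $F_c$.

\begin{lem}\label{state}
It is likely that the following hold at time $T_0$.
\begin{enumerate}[(a)]
\item Every port has had $o(s)$ idle deletions, and $o(s)$ stray arcs while it was not full. Every vertex lies on $o(s)$ protected arcs, so a spare color was always available.
\item On each side, a main color $c$ lies in $J(x)$ for $(1+o(1))\rho n$ ports, and $o(\rho n)$ other ports are open in $c$. It is flexible at $(1+o(1))\phi\rho n$ ports. Any two main colors are both flexible at no more than $(1+o(1))\phi^2\rho^2n$ ports.
\item For every $x$ and main $c$, there are $O(\rho n\ell^{-3/2})$ ports $y$ with $c\in J(y)$ such that $xy$ is crowded or arrives by time $T_4$.
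\item For main $c$, at most $\eps n$ vertices lie on paths of $F_c$ with more than $1/(\eps\rho)$ vertices.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Spontaneous deletions of $c\in M(x)$ have rate at most $2\delta/|M(x)|$. At most one pair at $x$ would close a cycle in $F_c$, and it draws $c$ at rate at most $4Q/(nm|M(x)|)\le\delta/|M(x)|$. Pairs arrive at $x$ at rate $1+O(s/n)$. So idle deletions and stray arcs at a non-full port have rate $O(\delta+s/n)$, and \eqref{int} and (T1) apply. A full port has $O(s)$ further arcs in Stage 1. Each goes to a slow port with probability $o(1)$, so (T1) applies again.

(b) Since $\sqrt Q=o(b)$, all but $o(n)$ lists have size $(2+o(1))b$, and all have size $O(b)$. Also $\rho^2n=\Omega(\ell^4)$. So (L) and Chernoff's bound give all the counts, apart from the ports left open by an idle deletion of $c$. By \eqref{sum} such deletions have total rate $O(\delta n/Q)$, so there are $o(\rho n)$ of them.

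(c) Lemma \ref{alpha} handles arrivals up to $T_0$, because $a_y(c)\ge Q/(3b)$ when $c\in J(y)$. There are $O(s)=O(\rho n\ell^{-3})$ later arrivals at $x$. Now fix a set $J$ of at most $3b$ colors. Given $c\in J(y)$, the size of $J\cap J(y)$ has mean at most $1+9b^2/Q$, so it exceeds $\kappa=\Theta(\ell)$ with probability $n^{-\Omega(1)}$. By (L), the number of such $y$ exceeds $\rho n\ell^{-3/2}$ with probability at most $\exp(-\rho n\ell^{-3/2})\le\exp(-b\ell^{3/2})$. Take a union bound over the $e^{O(b\ell)}$ sets $J$.

(d) Let $\hat F_c$ be the set of pairs that drew $c$. Its components have the same vertex sets as those of $F_c$. The draws are invariant under relabeling the two sides separately. So, given its size, $\hat F_c$ is a uniformly random matching, and by (b) it misses at least $\rho n/2$ ports on each side.

Put $j=1/(4\eps\rho)$, and let $W$ count the vertices that start a path of $j$ arcs in $\hat F_c$. Then $\E W\le ne^{-j\rho/2}\le\eps n/4$. Transposing two labels changes $W$ by $O(j)$, and $n/j^2=\Omega(\ell^4)$. By the bounded differences inequality for permutations, $W\le\eps n/2$ with probability $1-n^{-10}$. At least half of the vertices of each long component are counted by $W$.
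\end{proof}

By (a), a port of $B$ has at most $T_0-\beta s+o(s)$ deletions. So it is not full, and $J(x)=\emptyset$.

\begin{lem}\label{core}
It is likely that, for every main $c$, at most $k:=\eps^{10}\rho n$ ports with $c\in J(x)$ are not equipped for $c$.
\end{lem}
\begin{proof}
We obtain $X_c$ by repeatedly removing a port that violates its defining condition. Let $S$ be the set of the first $k$ ports removed. At least $k/2$ of them lie on one side, and each has claimed fewer than $K$ arcs of color $c$ to non-flexible ports outside $S$.

Fix $S$. By Lemma \ref{state}(b),(c), these numbers of arcs are independent binomials with mean at least $\eta s\rho/(3\kappa)=\eta/(30\eps)$. So the probability that such an $S$ exists is at most $2\binom{3\rho n}{k}e^{-\eta k/(200\eps)}\le e^{-k}$.
\end{proof}

\section{Minimum degree 1 in color $c$}
\begin{thm}\label{close}
It is likely that by time $\tau$ every request has been closed, so that every port open in $c$ is equipped for $c$.
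\end{thm}
\begin{proof}
We also stop the analysis if more than $n/(\rho\ell)$ options are taken. Step 4 shows that this is unlikely. Until then $o(n)$ ports host $1/\rho$ options. There are at most $Cs|B|=O(n^{1-\eta/20})$ helpers.

\emph{Receptors and donors are plentiful.} In a spare color, every arc of $F_c$ and every request involves a port of $B\cup U$. So all but $O(n^{1-\eta/20}/s)$ ports are receptors.

A main color has at most $2\eps^{10}\rho n$ requests that are not inherited. Each of them spoils at most $L+3$ fresh paths, so at most $\eps^4\rho n$ paths are ever non-fresh. By Lemma \ref{state}(b),(d), all but $C\eps n$ ports are donors.

Now fix a port $x$ and a set of $h$ main colors. For $c$ in this set, let $S_c$ be the set of receptors for $c$ in $H(x)$, and let $\nu(y)$ count the sets $S_c$ that contain $y$. By Lemma \ref{state}(b),(c), we have $|S_c|\ge(1-\eps^2)\phi\rho n$. Cauchy--Schwarz gives
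\begin{equation}\label{serve}
\sum_{y\in S_c}\frac1{\nu(y)}\ \ge\ \frac{|S_c|^2}{\sum_{c'}|S_c\cap S_{c'}|}\ \ge\ (1-\eps)\frac{\phi\rho n}{1+\phi\rho h}.
\end{equation}
Put $h_1=1/(\eps\phi\rho)=o(s)$. Summing \eqref{serve} over $c$ shows that $|\bigcup_cS_c|\ge(1-2\eps)n$ whenever $h\ge h_1$.

\emph{Step 1: ports of $B$.} At time $T_0$, a port $x\in B$ is closed in at least $\deg_{T_0}(x)-o(s)$ main colors and has $R-o(s)$ spare requests. While it has a main request, each arrival yields a shift with probability at least $1-\sqrt\eps$. By (T2), at most $R/10$ of these arrivals do not. So $x$ has a spare request for as long as it has a main one, and all its shifts occur while its degree is at most $q-R/2$.

Consequently, while $x$ has a request, each arrival fails to close one with probability $O(n^{-\eta/20}/s)$. By (T1) only $o(s)$ arrivals fail. If $x$ is not critical, it therefore has no request left at $T_3$.

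For a critical port we show that no arc is wasted. Condition on the set of arrival times at $x$. This decides whether $x$ is critical, and the other port of each arrival is still uniform on $H(x)$. So the conditional probability of a failure after $T_0$ is $O(n^{-\eta/20})$. Before $T_0$, an arc at $x$ is wasted only if its other port is full and $x$ is not slow. In the sparse case $x$ has $O(\ell^3)$ arcs, so this has conditional probability at most $n^{-\eps^2/8}$. In the dense case it cannot happen, since full ports exist only at times $t\ge T_0-O(s)$, and then Lemma \ref{deg}(ii) gives
\[
\deg_t(x)\le q+\theta s-(T_3-t)+o(s)\le t-\beta s .
\]
The expected number of critical ports is at most $n^{C\eps^3}$. So it is likely that every arc at a critical port closes it in a new color, until no request is left. By time $\tau$ the port has $q$ arcs and is closed in all colors.

\emph{Step 2: helpers have time.} We claim that every helper has at least $R/4$ arrivals in $(T_2,T_3]$ after its appointment. If it is appointed before $T_2$, use Lemma \ref{deg}(iv). Otherwise, recall that the appointing port has degree at most $q-R/2$ at the shift and at least $q-R/8$ at $T_3$. In the dense case the claim now follows from Lemma \ref{deg}(ii).

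In the sparse case fix $x$ and $i\le q-R/2$. Count the arrivals at $x$ up to the $i$th, and from then on count the arrivals at the helper appointed by that arc (or at $x$, if there is none). This process has intensity $1+O(s/n)$. By Lemma \ref{slack}, it has fewer than $q-R/8$ points at $T_3$ with probability $n^{-1-\Omega(1)}$. There are only $O(n\ell^3)$ choices of $(x,i)$, so the claim follows.

\emph{Step 3: ports outside $B$.} Given that $x$ owns an arriving arc, each available port outside $B$ is its other end with probability between $1/(3n)$ and $3/n$. So an attempt to take an option succeeds with probability at least $1-\sqrt\eps$. The same holds for an attempt to link, as long as $x$ has a spare request or more than $h_1$ main requests of its own. By (T2):
\begin{itemize}
\item after $h_x+R$ attempts to link, $x$ has no spare request and at most $h_1$ main requests of its own;
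\item these are closed, or have $L$ options each, after $h_x+3R$ owned arcs in total;
\item an inherited request obtains $L$ options within $R/8$ owned arcs.
\end{itemize}
Lemma \ref{state}(a) gives $h_x\le(q-\deg_{T_0}(x))^++2R$, and $h_x\le2R$ when $J(x)\ne\emptyset$.

A busy port owns arcs at rate at least $1/3$, and $T_2-T_1=\eta s\ge30R$. So a port with $J(x)\neq\emptyset$ is still working on its own requests at $T_2$ with probability $n^{-\Omega(1)}$. By Markov's inequality, it is likely that only $o(n)$ ports are busy at any time after $T_2$. By (T1), a port then fails to own only $o(s)$ of the arcs that arrive while it is busy. Lemma \ref{deg}(iv) and Step 2 now show that at time $T_3$ every remaining request outside $B$ is main and has $L$ options.

\emph{Step 4: few options are taken.} Consider one of the at most $h_1$ requests left at $x$ before its last $R$ attempts to link. By \eqref{serve}, each attempt closes it with probability at least $\eps\phi\rho/7$. Since $\rho R=\Omega(\ell)$, it survives with probability $n^{-\Omega(1)}$. Including those for inherited requests, the expected number of options is thus at most $n^{1-\Omega(1)}/\rho$. Apply Markov's inequality.

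\emph{Step 5: exercising the options.} The options hosted by one port have distinct colors, and there are at most $1+1/\rho$ of them. By \eqref{serve}, each is exercised during $(T_3,d]$ at rate at least $\phi\rho/4$. So a request with $L$ options survives until $d$ with probability at most
\[
\exp(-L\phi\rho\theta s/4)\le\exp(-\phi\ell/(4\eps))\le n^{-10}.
\]
As $d<\tau$, the proof is complete.
\end{proof}

\section{Reduction to Lemma \ref{ham}}\label{red}
Fix a color $c$, and let the final $F_c$ have $N$ paths. We designate certain open ports as \emph{targets}.

If $c$ is main, the targets are the ports of $X_c$ at which $c$ is not flexible. These are never requests or receptors, so they are still open. By Lemmas \ref{state}(b) and \ref{core}, $N\ge\sqrt n$ and each side has at least $(1-2\phi)N$ targets. By Theorem \ref{close}, every open port has claimed $K$ arcs of color $c$ to targets.

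If $c$ is spare, all open ports are targets, and only $O(n^{1-\eta/20})$ ports are not. The run of $COL$ depends on an arc claimed in the first two windows only through its claimant and its time. Given everything else, the far ends of the arcs claimed by one port are uniform among the available ports outside $B$. So the probability that more than $300/\eta$ of its first $K_1$ arcs of color $c$ miss the targets is $O(n^{-15})$. It is therefore likely that, here too, every open port has claimed $K$ arcs of color $c$ to targets.

Select the first $K$ such arcs at each open port. Condition on the whole run up to time $T_4$, except for the far ends of the selected arcs. Let $\Phi$ consist of all other pairs that arrive by $T_4$, the dummies, and, if $c$ is main, the crowded pairs.

Suppose we move the far ends to other targets, keeping the selected arcs distinct and outside $\Phi$. This changes nothing else in the run. In particular it does not change $X_c$: the ports of $X_c$ satisfy its defining condition both before and after the move, and the claims of all other ports are unchanged. All such outcomes are equally likely, because arrival times are independent and identically distributed, and each eligible pair receives a main color $c$ with the same probability $1/\kappa$.

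Now contract each path of $F_c$ to a vertex, keeping its two open ports. By Lemmas \ref{deg}(i) and \ref{state}(c), $\Phi$ has degrees $O(N\ell^{-3/2})$ on the contracted vertex set. So Lemma \ref{ham} applies, and gives a Hamilton cycle with probability at least $1-n^{-2}$. Expanding the paths yields a Hamilton cycle of color $c$ in $D_{\tau_q}$. A union bound over $c$ proves Theorem \ref{main} for $q\ge\eps_0\ell$.

\section{Few colors}\label{few}
Now let $q<\eps_0\ell$. Then $(1-o(1))\ell\le d\le2\ell$ and $\P(\Po(d)<q)=O(\omega/n)$. Redefine $T_4=d+C_1\ell$. It is likely that $\tau\le T_4$ and that all degrees at $T_4$ are $O(\ell)$. Here a simpler algorithm suffices.

Call a port \emph{hungry} if some color is missing from its arcs. An arc with a hungry port receives a color missing at both ports, if there is one. Otherwise at most one of its ports misses more than $q/2$ colors. The arc receives a color missing at that port if there is such a port, and otherwise a color missing at a uniformly chosen hungry port of the arc.

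Let $T=\ell/100$ and $K_2=K+10^4$, and let $S$ be the set of ports that are not hungry at time $T$. An arc within $S$ is claimed by its out-port during $(T,2T]$, and by its in-port during $(2T,3T]$. Let $S'$ be the set of ports that have claimed $K_2q$ arcs by time $3T$. During $(3T,d]$, an arc between $S'$ and a non-hungry port outside $S'$ is claimed by the latter. Each port colors its claimed arcs cyclically. It is \emph{equipped} if it claims at least $K_2q$ arcs.

\begin{lem}\label{hungry}
With probability $1-O(e^{-\omega}+n^{-\Omega(1)})$, at most $n^{0.999}$ ports lie outside $S'$, and no port is hungry at time $\tau$.
\end{lem}
\begin{proof}
A port that misses more than $q/2$ colors gains one from every arc. By Markov's inequality, with probability $1-O(e^{-\omega})$ at most $n/10$ ports are in this state at time $10\omega$. From then on every hungry port gains colors at rate at least $0.4$. So for $t\ge t_0:=1000\omega$, a port is hungry at time $t$ with probability at most $e^{-t/4}$. By Markov's inequality again, with probability $1-O(e^{-\omega})$ at most $ne^{-t/8}$ ports are hungry at each integer time $t\ge t_0$. A port of $S$ misses $S'$ with probability at most $e^{-T/9}$, and the first assertion follows.

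A \emph{loss} is an arc that gives a hungry port no new color. A port with no loss is not hungry at $\tau$. By \eqref{tau}, it is enough to show that no port that is hungry at time $d$ has a loss before $T_4$.

Call an arc at $x$ \emph{risky} if its other port is hungry, and \emph{safe} otherwise. Only risky arcs can be losses. Let $\pi(t)=1$ for $t\le t_0$ and $\pi(t)=3e^{-t/8}$ afterwards. By thinning, we can construct two independent Poisson processes. The first has intensity $(1-\pi(t)-O(\ell/n))^+$ and consists of safe arcs. The second has intensity $\pi(t)$ on $(t_0,T_4]$ and contains all the risky arcs there. We use the inequality $\P(\Po(d-a)\le k)\le e^a\,\P(\Po(d)\le k)$. Put $t'=100t_0$.

If $x$ is hungry at $d$, it has had fewer than $q$ safe arcs. The probability of this together with a risky arc after $t'$ is $O(e^{t_0}(\omega/n)e^{-t'/8})=O(e^{-\omega}/n)$.

If $x$ has a loss before $t'$, it misses at most $q/2$ colors at that moment. To be hungry at $d$, it must then have at most $q/2-1$ safe arcs in $(t',d]$. This has probability $O(e^{t'}(q/d)^{q/2}\omega/n)$. Since $(q/d)^{q/2}\le(2\eps_0)^{q/4}d^{-1/4}$, this is also $O(e^{-\omega}/n)$.
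\end{proof}

During $(3T,d]$, an unequipped port has at most $(K_2+1)q$ arcs to $S'$ and, by (T1) with $\ell$ in place of $s$, $o(\ell)$ other arcs. So it has at most $\ell/1000$ arrivals in this interval. A given port has so few with probability at most $n^{-0.9}$. The expected number of pairs of such ports whose vertices coincide, or are within undirected distance $2$ at time $T_4$, is $O(n\ell^2\cdot n^{-1.8})$. So it is likely that there is no such pair.

Let $F_c$ consist of the first arc of color $c$ at each unequipped port. These arcs exist by Lemma \ref{hungry}. They are vertex-disjoint and unclaimed, and every port they leave open is equipped. Take the open ports of $S'$ as targets; all but $O(n^{0.999})$ ports are targets. The argument of Section \ref{red} for spare colors now applies with $K_2$ in place of $K_1$. This completes the proof of Theorem \ref{main}, given Lemma \ref{ham}.

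\section{Finding Hamilton cycles -- Overview}
It remains to prove Lemma \ref{ham}. We may let the choices be independent, each uniform on its allowed set, provided that we obtain failure probability $N^{-5}$. Indeed, the events that two given choices coincide have total probability $O(K^2)$, and those involving any one choice have total probability $O(K/N)$. By the Local Lemma, all choices are distinct with probability at least $e^{-O(K^2)}$.

Each allowed set omits at most $3\phi N$ vertices, so each allowed value has probability between $1/N$ and $1.01/N$. We show that $420$ choices of each kind per vertex give a Hamilton cycle with probability $1-O(N^{-0.005})$. The lemma then follows by taking independent repetitions.

Phase 1 uses $10$ choices of each kind to find a $1$-factor with few cycles. Phase 2 uses another $10$ to remove the short cycles. Phase 3 uses the remaining $400$ to merge the cycles. The last two phases close paths by means of the following observation.
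\begin{quote}
$(*)$ Suppose we expose at most $2400N^{0.6}$ in-choices and obtain a set $S$ of at least $N^{0.6}$ vertices. Suppose that each vertex of $S$ is the successor of the tail of one of these choices, in a system of paths and cycles known before that choice was exposed. Let $E$ be a set of at least $N^{0.6}$ vertices with unexposed out-choices. Then, except with probability $e^{-N^{0.1}}$, some out-choice goes from $E$ to $S$.
\end{quote}
To see this, fix a vertex $u$. Each exposed choice produces a vertex that $u$ is not allowed to choose with conditional probability at most $4\phi$. So, by Chernoff's bound, every $u$ is allowed at least half of $S$. Each out-choice from $E$ then lands in $S$ with probability at least $N^{-0.4}/2$.

\section{Proof of Lemma \ref{ham} -- Phase 1}
If there is no $1$-factor, then by Hall's theorem some $k\le\lceil N/2\rceil$ vertices have fewer than $k$ out-neighbors, or fewer than $k$ in-neighbors. This has probability at most
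\[
2\sum_{k\le\lceil N/2\rceil}\big[(eN/k)^2(1.01k/N)^{10}\big]^k=O(N^{-8}).
\]
With probability $1-O(N^{-8})$, all degrees are also at most $\log N$. Let $\mathcal G$ be the event that both properties hold. On $\mathcal G$, choose a $1$-factor $F$ uniformly at random. Let $\pi$ send each vertex of $A^-$ to the next vertex of $A^-$ along $F$.

For $v,v'\in A^-$, consider interchanging $v$ and $v'$ as heads in all chosen arcs and in $F$; this also exchanges their lists of in-choices. On $\mathcal G$, for each $v$, only $2\log N\cdot N/\log^{5/4}N=o(N)$ vertices $v'$ produce an arc of $\Phi$. Any other interchange preserves $\mathcal G$ and the probability of the outcome, and it replaces $\pi$ by $\pi'=(v\,v')\circ\pi$.

Suppose $v$ lies on a cycle of $\pi$ of length $j\le N/2$. At least $N/3$ permitted vertices $v'$ lie on other cycles, and each can be recovered from the new outcome as $(\pi')^j(v)$. Hence the probability that $\mathcal G$ holds and $v$ lies on a cycle of length $j$ is at most $3/N$. So $\pi$ has $O(\log N)$ cycles in expectation.

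A cycle of $F$ that avoids $A^-$ consists of in-choices of vertices outside $A^-$. The expected number of these cycles is at most $\sum_{k\ge1}(2\phi N\cdot10.1/N)^k<1$. By Markov's inequality, $F$ has at most $N^{0.01}$ cycles with probability $1-O(N^{-0.005})$.

\section{Proof of Lemma \ref{ham} -- Phase 2}
Call a cycle \emph{short} if it has fewer than $N^{0.1}$ vertices, and pick a root arc on each short cycle of $F$. For arcs $e,e'$ of $F$, write $e\to e'$ if a choice goes from the tail of $e$ to the head of $e'$.

From each root grow a binary out-tree of this relation, using out-choices of tails, and a binary in-tree, using in-choices of heads. Stop when each tree has between $N^{0.6}$ and $2N^{0.6}$ leaves. Accept a new arc only if it lies on a long cycle, at distance at least $N^{0.1}$ along $F$ from all arcs accepted earlier. Only $O(N^{0.61})$ arcs are accepted in total, so each choice is rejected with probability at most $N^{-1/4}$. Thus, with probability $1-O(N^{-1})$, every node finds two children among its ten choices.

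By $(*)$, each root has an out-leaf $e$ and an in-leaf $e'$ with $e\to e'$. This gives disjoint cycles of the relation $\to$, one through each root, each of length $O(\log N)$. Delete their arcs from $F$ and add the corresponding choices. We obtain a $1$-factor with at most $N^{0.02}$ cycles. Every segment cut from a long cycle has at least $N^{0.1}$ vertices, and the remnant of each short cycle is followed by such a segment. So no short cycle remains.

\section{Proof of Lemma \ref{ham} -- Phase 3}
Reserve $N^{0.05}$ vertex-disjoint arcs on each cycle, and declare their vertices \emph{spent}. Consider a path ending at $u$, together with some disjoint cycles. A \emph{step} along an out-choice $uv$ adds $uv$ and deletes the arc $v^-v$ entering $v$, so that $v^-$ is the new end. If $v$ lies on a cycle, that cycle is absorbed into the path. If $v$ lies on the path, a cycle is split off. We allow a step only if $v$ and $v^-$ are unspent, and both then become spent. Only $o(N)$ vertices will ever be spent. So a new choice gives an allowed step into any prescribed set of $N/20$ vertices with probability at least $1/25$.

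While there are at least two cycles, we make the following \emph{trial}. Delete an unused reserved arc from a shortest cycle. Then make a step into another cycle, which must be the cycle with more than $N/2$ vertices if there is one. This succeeds with probability at least $0.99$.

Every remaining cycle now has at most $N/2$ vertices. Distribute these cycles greedily into two groups whose sizes differ by at most $N/2$. Divide the path into a nonempty initial segment and a nonempty terminal segment, and add one segment to each group. We can do this so that both parts have at least $N/5$ vertices.

Work inside the terminal part, keeping the first vertex of its segment fixed. A \emph{move} starts with a step to a vertex of the part other than that first vertex and the last $N/20$ vertices of the path. If this splits off a cycle, the cycle has at least $N/20$ vertices, and the move is completed by a second step, which absorbs it again. So a move changes the end and creates no new cycle.

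Each half of the $400$ out-choices of the current end yields a move with probability at least $0.99$. Explore the resulting configurations with a queue. Processing one configuration increases the length of the queue by one with conditional probability at least $0.98$, and otherwise decreases it by at most one. So with probability at least $0.9$, the queue reaches length $N^{0.6}$ before $2N^{0.6}$ configurations have been processed. Their ends are distinct and have unexposed out-choices.

Do the same in the initial part, using in-choices to vary the start of the path. Moves in the two parts can be combined freely, so $(*)$ closes the path into a cycle. The trial therefore succeeds with probability at least $1/2$, whatever the past. A successful trial merges two or more whole cycles and preserves all unused reserved arcs. After an unsuccessful trial we return to the previous $1$-factor.

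Allow $\log^2N$ trials for each merge. There are then fewer than $N^{0.05}$ trials in total, so unused reserved arcs are always available, and only $O(N^{0.63})$ vertices are spent. With probability $1-O(N^{-1})$ all merges succeed, and we obtain a Hamilton cycle. This proves Lemma \ref{ham}. \qed

\appendix
\section{Proof of Theorem \ref{neg}}
Give the arcs independent uniform arrival times in $[0,n]$, without dummies. At time $n-\lambda$ each arc is \emph{outstanding} with probability $\lambda/n$. The time $\tau$ is the first at which every port has at most $j$ outstanding arcs.

A \emph{spider} is a tree on ports with a center $y$ of degree $j+2$, in which three neighbors $x_1,x_2,x_3$ of $y$ each have $j$ further neighbors and all other ports are leaves. By the second moment method, w.h.p.\ the outstanding arcs at time $n-1$ have $\Omega(n)$ components that are spiders. In each of them, $y$ has received $q-2$ arcs and each $x_i$ has received $q-1$.

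We claim that there are $i\ne i'$ such that, however $x_iy$ and $x_{i'}y$ are colored, these two arcs leave one of $y,x_i,x_{i'}$ missing a color. This is clear if $y$ misses three colors or some $x_i$ misses two. Otherwise $y$ misses a set $M$ of two colors, and each $x_i$ misses a single color $c_i$. Success requires $\{c_i,c_{i'}\}=M$, which cannot hold for all three pairs.

Independently for each spider, with probability bounded below in terms of $j$, these two arcs are its only arrivals before time $n-1/2$. So at that time there are w.h.p.\ $\Omega(n)$ ports, in distinct components, that miss a color and have exactly $j$ outstanding arcs.

Put $\lambda_0=n^{-1/(j+1)}/\log n$. Each of these ports independently receives no further arc before time $n-\lambda_0$ with probability $(2\lambda_0)^j$. Since $n\lambda_0^j\to\infty$, w.h.p.\ one of them receives none. Since $n\lambda_0^{j+1}\to0$, w.h.p.\ $\tau\le n-\lambda_0$. That port misses a color in $D_{\tau_q}$, and this color class is not Hamiltonian. \qed

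\end{document}
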